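\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Abs}{\mathrm{Abs}}

\title[Double Cohen-Macaulayness without a fiber theorem]{Double Cohen-Macaulayness
without a fiber theorem: non-crossing partitions and injective words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the proper part of the lattice of non-crossing partitions of
any finite Coxeter group is doubly homotopy Cohen-Macaulay. It consists in contracting the
link of an element onto its Kreweras complement. Kallipoliti and Kubitzke derived the cases
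of types A and B from a poset fiber theorem. We show that this fiber theorem is false as
stated, and we correct it. We also correct their theorem on the poset of injective words
and prove their theorem on complexes of injective words.
\end{abstract}

\maketitle

\section{Introduction and results}

This paper is concerned with the effect of deleting one element from a lattice of
non-crossing partitions or from a poset of injective words. A homotopy Cohen-Macaulay poset
is \emph{doubly homotopy Cohen-Macaulay} if each such deletion leaves a homotopy
Cohen-Macaulay poset of the same rank. The homological version of this notion goes back to
Baclawski \cite{Bac}, who established it for proper parts of geometric lattices.

Kallipoliti and Kubitzke \cite{KK} studied the property by means of a variant of Quillen's
fiber theorem. (All our statements about \cite{KK} refer to the arXiv preprint; we have not
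compared the journal version.) Their setting is a surjective rank-preserving poset map $f$
from a graded poset $P$ to a homotopy Cohen-Macaulay poset $Q$, an open interval $I=(u,v)$
of $P$, and an element $x\in I$ for which $I-\{x\}$ is graded. With $q_0=f(x)$ and
$\langle q\rangle=Q_{\leq q}$, their hypotheses read:
\begin{itemize}
\item[(a)] all fibers $f^{-1}(\langle q\rangle)$ are homotopy Cohen-Macaulay;
\item[(b)] $f^{-1}(q_0)=\{x\}$, and $f(I)-\{q_0\}$ is homotopy Cohen-Macaulay;
\item[(c)] $[u,p]-\{x\}$ is homotopy Cohen-Macaulay whenever $p\in I$ and $f(p)>q_0$.
\end{itemize}
Theorem 1.1 of \cite{KK} asserts that $I-\{x\}$ is then homotopy Cohen-Macaulay. It also
asserts that $I$ is doubly homotopy Cohen-Macaulay if every $x$ admits such a map and no
deletion lowers the rank. We cannot offer a proof of that theorem, because both assertions
are false.

\begin{theorem}\label{th:false}
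There is an open interval $I$ of rank $1$, with seven elements, in a graded poset $P$, such
that for every $x\in I$ the poset $I-\{x\}$ is graded of rank $1$ and some map $f$ as above
satisfies {\rm (a)--(c)}, but $I-\{x\}$ is disconnected for one choice of $x$.
\end{theorem}

A corrected fiber theorem is given in Proposition \ref{prop:repair}. Our main purpose,
however, is to show that the principal application in \cite{KK} is true and needs no fiber
theorem at all. It is an instance of the following fact about the absolute order.

\begin{theorem}\label{th:abs}
Let $W$ be a finite Coxeter group and let $w\in W-\{e\}$. If the open interval $(e,w)$ of
the absolute order is homotopy Cohen-Macaulay, then it is doubly homotopy Cohen-Macaulay.
\end{theorem}

Athanasiadis, Brady and Watt \cite[Theorem 1.1]{ABW} proved that the lattice $\NC(W)$ of
non-crossing partitions is EL-shellable for every finite Coxeter group $W$. Its proper part
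is therefore homotopy Cohen-Macaulay, and we obtain the following.

\begin{corollary}\label{cor:NC}
For every finite Coxeter group $W$, the proper part of $\NC(W)$ is doubly homotopy
Cohen-Macaulay. In particular, this holds for $\NC^A(n)$ and $\NC^B(n)$ for all $n\geq 3$.
\end{corollary}

The second sentence is \cite[Theorem 1.3]{KK}. The argument given there also starts from
\cite{ABW}. It goes on to use the fiber theorem, a theorem on products of posets, an
analysis of fixed points in each of the two types, and results of \cite{Kal} on the fibers
of a particular map. We replace all of these by one explicit null-homotopy, formula
\eqref{eq:zigzag} below. As noted in \cite[Section 4]{KK}, type A is also covered by
Welker's theorem on supersolvable lattices \cite{We}. We know of no earlier proof for
general $W$. The idea of contracting onto a complement comes from the homotopy
complementation theorem of Bj\"orner and Walker \cite{BjWk}; see Remark \ref{rem:BW}.

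We turn to the poset $\I_n$ of injective words on $n$ letters. Its homotopy type was found
by Farmer \cite{Far}, and its shellability by Bj\"orner and Wachs \cite{BjWa}. According to
\cite[Theorem 1.4]{KK}, the poset $\I_n-\{\emptyset\}$ is doubly homotopy Cohen-Macaulay
for $n\geq 2$. This fails for every $n\geq 3$, and we determine exactly which words can be
deleted.

\begin{theorem}\label{th:words}
Let $n\geq 2$ and let $x\in\I_n$ be a non-empty word. If $x$ has at least two letters, or if
$n=2$, then $\I_n-\{\emptyset,x\}$ is homotopy Cohen-Macaulay of rank $n-1$. Otherwise it is
not Cohen-Macaulay over any field.
\end{theorem}

Jonsson and Welker \cite{JW} attached to a simplicial complex $\Delta$ the complexes of
injective words $\Gamma(\Delta,P)$ and $\Gamma/G(\Delta)$. The statement of
\cite[Theorem 1.5]{KK} about these complexes is correct, and we prove it in the following
form.

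\begin{theorem}\label{th:complexes}
Let $\Delta$ be a doubly homotopy Cohen-Macaulay simplicial complex with vertex set $[n]$,
let $P$ be a partial order on $[n]$ and let $G$ be a graph on $[n]$. Then the posets of
non-empty cells of $\Gamma(\Delta,P)$ and of $\Gamma/G(\Delta)$ are doubly homotopy
Cohen-Macaulay.
\end{theorem}

Section \ref{sec:prel} fixes notation and collects the standard facts that we need.
Section \ref{sec:fiber} contains the counterexample and the corrected fiber theorem.
Theorem \ref{th:abs} is proved in Section \ref{sec:NC}, which depends only on Sections
\ref{sub:posets} and \ref{sub:NC}. Theorems \ref{th:words} and \ref{th:complexes} are
proved in Section \ref{sec:words}. No result of \cite{KK} is used.

\section{Preliminaries}\label{sec:prel}

\subsection{Partial orders and simplicial complexes}\label{sub:posets}
All posets are finite, and topological terms applied to a poset $P$ refer to its order
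complex $\Delta(P)$. The \emph{rank} of $P$ is $\dim\Delta(P)$, and $P$ is \emph{graded} if
$\Delta(P)$ is pure. A space is $(-1)$-connected if it is non-empty, and every space is
$m$-connected for $m\leq -2$. A map is \emph{null-homotopic} if it is homotopic to the
constant map at some point of the target. In particular, the target must be non-empty.
A simplicial complex is \emph{homotopy Cohen-Macaulay} if the link $K$ of each face,
including the empty face, is $(\dim K-1)$-connected. Such complexes are pure, and pure
shellable complexes are examples. Adjoining a minimum or a maximum to a poset does not
affect the property. See \cite{Bj} for background.

We use two standard facts on poset maps, that is, order-preserving maps.
\begin{itemize}
\item[(T1)] Two poset maps $g,h:P\to Q$ with $g(p)\leq h(p)$ for all $p$ are homotopic
\cite[1.3]{Q}.
\item[(T2)] Let $\mathcal F(P)$ be the set of non-empty chains of $P$, ordered by inclusion.
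Its order complex is the barycentric subdivision of $\Delta(P)$. The poset map
$\max:\mathcal F(P)\to P$ is homotopic to the resulting homeomorphism, since it sends
each subdivided simplex into itself.
\end{itemize}
The next two lemmas are also standard.

\begin{lemma}\label{lem:intervals}
Let $L$ be a poset with minimum $\hat0$ and maximum $\hat1\neq\hat0$, and let
$\rho:L\to\mathbb Z$ be strictly increasing. Then $L-\{\hat0,\hat1\}$ is homotopy
Cohen-Macaulay of rank $\rho(\hat1)-\rho(\hat0)-2$ if and only if the open interval $(a,b)$
is $(\rho(b)-\rho(a)-3)$-connected for all $a<b$ in $L$.
\end{lemma}

\begin{proof}
Either condition forces $\rho(b)=\rho(a)+1$ when $b$ covers $a$: the first by purity, the
second because $(a,b)$ is then empty. So every $(a,b)$ has dimension $\rho(b)-\rho(a)-2$.
Each open interval is a link in $\Delta(L-\{\hat0,\hat1\})$, and each link is a join of
open intervals. Finally, the class of complexes $K$ that are $(\dim K-1)$-connected is
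closed under joins.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $P$ be an $m$-connected poset, let $x\in P$, and let $\Lambda=P_{<x}\cup P_{>x}$. If
the inclusion $\Lambda\to P-\{x\}$ is null-homotopic, then $P-\{x\}$ is $m$-connected.
\end{lemma}

\begin{proof}
The complex $\Delta(P)$ arises from $\Delta(P-\{x\})$ by attaching a cone over
$\Delta(\Lambda)$. A null-homotopy extends the identity of $\Delta(P-\{x\})$ over this cone.
Thus $\Delta(P-\{x\})$ is a retract of an $m$-connected space.
\end{proof}

\subsection{Non-crossing partitions}\label{sub:NC}
Let $W$ be a finite Coxeter group with identity $e$. Let $\ell(w)$ be the least number of
reflections with product $w$. The function $\ell$ is subadditive and invariant under
conjugation. The \emph{absolute order} $\Abs(W)$ is given by
\[ u\leq v \iff \ell(u)+\ell(u^{-1}v)=\ell(v). \]
Its intervals are graded by $\ell$. For $u\leq v$, the map $z\mapsto u^{-1}z$ is an
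isomorphism $[u,v]\to[e,u^{-1}v]$. Indeed, $u\leq z\leq z'\leq v$ says that $z$ and $z'$
lie, in this order, on a geodesic from $u$ to $v$ in the Cayley graph with respect to all
reflections, and left multiplication is an automorphism of that graph.

For a Coxeter element $c$ one puts $\NC(W)=[e,c]$. The symmetric group $S_n$ and the
hyperoctahedral group $B_n$ give $\NC^A(n)$ and $\NC^B(n)$, and $W=(\mathbb Z/2)^k$ gives
the Boolean algebra of rank $k$. The \emph{Kreweras complement} of $x$ in $[e,w]$ is
$x^{-1}w$. See \cite[Chapter 2]{Arm} for this material.

\subsection{The poset of injective words}
The elements of $\I_n$ are the words over $[n]=\{1,\dots,n\}$ without repeated letters,
including the empty word $\emptyset$. One has $a\leq z$ if $a$ arises from $z$ by erasing
letters. By \cite[Theorem 6.1]{BjWa}, $\I_n-\{\emptyset\}$ is shellable, hence homotopy
Cohen-Macaulay, of rank $n-1$.

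A poset $S$ with a minimum $\emptyset$ is \emph{simplicial} if all intervals
$[\emptyset,z]$ are Boolean algebras; $\I_n$ is an example. Such a poset is the face poset
of a regular cell complex, called a \emph{Boolean cell complex}. Its atoms are called
\emph{vertices}, and $|z|$ denotes the number of vertices below $z$. For a vertex $v$, let
$z\setminus v$ be the largest element of $[\emptyset,z]$ that is not above $v$. Then
$z\mapsto z\setminus v$ is a poset map from $S$ onto the order ideal
$S\setminus v=\{z\in S: v\not\leq z\}$.

\subsection{Complexes of injective words}
Let $\Delta$ be a simplicial complex on $[n]$, and consider the injective words whose set
of letters is a face of $\Delta$. For a partial order $P$ on $[n]$, the complex
$\Gamma(\Delta,P)$ consists of those words in which $i$ precedes $j$ whenever both occur and
$i<_Pj$. For a graph $G$ on $[n]$, the complex $\Gamma/G(\Delta)$ consists of the classes
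of all such words under interchanges of consecutive letters that are not adjacent in $G$.
One class is below another if this holds for some pair of representatives. Both are Boolean
cell complexes of dimension $\dim\Delta$; see \cite[Section 1]{JW}.

\begin{theorem}[{\cite[Theorem 1.3]{JW}}]\label{th:JW}
If $\Delta$ is homotopy Cohen-Macaulay, then so are $\Gamma(\Delta,P)$ and
$\Gamma/G(\Delta)$, that is, their posets of non-empty cells.
\end{theorem}

\section{Poset fiber theorems}\label{sec:fiber}

\subsection{A counterexample}
Recall that antichains are homotopy Cohen-Macaulay, and that a graded poset of rank $1$ is
homotopy Cohen-Macaulay exactly when it is connected.

\begin{proof}[Proof of Theorem \ref{th:false}]
Define posets $I=\{x,a_1,a_2,b_{11},b_{12},b_{21},b_{22}\}$ and
$J=\{q_0,\alpha,\beta_1,\beta_2\}$ by
\[ x<b_{ij},\qquad a_i<b_{ij},\qquad q_0<\beta_j,\qquad \alpha<\beta_j
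\qquad (i,j\in\{1,2\}). \]
Then $\Delta(I)$ consists of two $4$-cycles meeting in $x$, and $\Delta(J)$ is one
$4$-cycle. Obtain $P$ from $I$, and $Q$ from $J$, by adjoining $\hat0$ and $\hat1$. Both
are homotopy Cohen-Macaulay, and $I$ is the interval $(\hat0,\hat1)$ of $P$. Let $f:P\to Q$
preserve $\hat0$ and $\hat1$, and put
\[ f(x)=q_0,\qquad f(a_i)=\alpha,\qquad f(b_{ij})=\beta_j. \]
This is a surjective rank-preserving poset map.

The fibers over $\langle\hat0\rangle$ and $\langle\hat1\rangle$ are $\{\hat0\}$ and $P$.
After removal of $\hat0$, the fibers over $\langle q_0\rangle$, $\langle\alpha\rangle$ and
$\langle\beta_j\rangle$ are the point $x$, the antichain $\{a_1,a_2\}$ and the path
$a_1<b_{1j}>x<b_{2j}>a_2$. So (a) holds. We have $f^{-1}(q_0)=\{x\}$, and $f(I)-\{q_0\}$ is
the path $\beta_1>\alpha<\beta_2$, so (b) holds. Each $[\hat0,b_{ij}]-\{x\}$ is a chain, so
(c) holds. Yet $I-\{x\}$ is the disjoint union of the two paths $b_{i1}>a_i<b_{i2}$. It is
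graded of rank $1$ and disconnected.

For any other $z\in I$, the poset $I-\{z\}$ is connected and graded of rank $1$. The
identity map of $P$ then satisfies (a)--(c) for $z$. Indeed, its fibers are intervals of
$P$, and $[\hat0,p]-\{z\}$ is a chain whenever $z<p$ in $I$.
\end{proof}

The restriction $I\to J$ of $f$ likewise refutes Corollary 1.2 of \cite{KK}, and
Proposition 3.4 there for $k=2$. The faulty step in the proof of \cite[Theorem 1.1]{KK} is
the claim that a null-homotopy inside a fiber restricts to that fiber with $x$ removed. In
our example, every path from $a_1$ to $a_2$ in the fiber of $I\to J$ over
$\langle\beta_j\rangle$ passes through $x$.

\subsection{A corrected statement}
The example shows that $x$ has to be removed from the whole fiber, and not only from the
principal ideals that make it up. With this change the statement reduces to the following
theorem of Quillen.

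\begin{theorem}[{\cite[Corollary 9.7]{Q}}]\label{th:Q}
Suppose that $f:P\to Q$ is a surjective rank-preserving poset map between graded posets,
and that $Q$ and all fibers $f^{-1}(\langle q\rangle)$ are homotopy Cohen-Macaulay. Then $P$
is homotopy Cohen-Macaulay.
\end{theorem}

\begin{proposition}\label{prop:repair}
Let $f$ be as in Theorem \ref{th:Q}, and let $f^{-1}(q_0)=\{x\}$. Suppose that $P-\{x\}$ is
graded, and that $Q-\{q_0\}$ and the posets $f^{-1}(\langle q\rangle)-\{x\}$ for $q>q_0$
are homotopy Cohen-Macaulay. Then $P-\{x\}$ is homotopy Cohen-Macaulay.
\end{proposition}

\begin{proof}
If deleting $x$ lowers the rank of $P$, then $x$ lies in all maximal chains. So
$\Delta(P-\{x\})$ is the link of $x$ in $\Delta(P)$, which is homotopy Cohen-Macaulay by
Theorem \ref{th:Q}. Otherwise $P-\{x\}$ and its image $Q-\{q_0\}$ are graded of full rank,
and so their elements keep their ranks. The restriction $P-\{x\}\to Q-\{q_0\}$ has the fiber
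$f^{-1}(\langle q\rangle)-\{x\}$ over $\langle q\rangle$ if $q>q_0$, and the fiber
$f^{-1}(\langle q\rangle)$ if not. Theorem \ref{th:Q} applies to this restriction.
\end{proof}

For an open interval $I$, the proposition can be used provided that its hypotheses hold for
the restricted map $I\to f(I)$.

\section{Applications to non-crossing partitions}\label{sec:NC}

We need one observation on products in $\Abs(W)$. Its first part is a form of the familiar
subword property; compare \cite[Section 2.5]{Arm}.

\begin{lemma}\label{lem:product}
Let $\ell(xy)=\ell(x)+\ell(y)$, and let $a\leq a'\leq x$ and $b\leq b'\leq y$. Then:
\begin{itemize}
\item[(i)] $\ell(ab)=\ell(a)+\ell(b)$ and $ab\leq a'b'\leq xy$;
\item[(ii)] if $a\neq x$, then $ab\neq x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $a'=ap$, $x=a'p'$, $b'=bq$ and $y=b'q'$. Then
\[ xy=(ab)\cdot(b^{-1}pb\,q)\cdot(b'^{-1}p'b'\,q'), \]
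and the first two factors have product $a'b'$. The three factors have lengths at most
$\ell(a)+\ell(b)$, $\ell(p)+\ell(q)$ and $\ell(p')+\ell(q')$. These bounds add up to
$\ell(xy)$. Hence they are attained, and lengths are additive in this factorization.

(ii) Suppose that $ab=x$ and $a\neq x$. Then $b\neq e$, and $x=b\cdot(b^{-1}ab)$ shows that
$b\leq x$. A reflection $t\leq b$ thus lies below both $x$ and $y$. Now (i) gives
$\ell(t\cdot t)=2$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:contract}
Let $e<x<w$ in $\Abs(W)$. Then the inclusion of $\Lambda=(e,x)\cup(x,w)$ into
$(e,w)-\{x\}$ is null-homotopic.
\end{proposition}

\begin{proof}
Let $y=x^{-1}w$. For a non-empty chain $\sigma$ of $\Lambda$, put
\[ a_\sigma=\max\bigl(\{e\}\cup(\sigma\cap(e,x))\bigr),\qquad
   b_\sigma=x^{-1}\max\bigl(\{x\}\cup(\sigma\cap(x,w))\bigr). \]
Then $a_\sigma<x$ and $b_\sigma<y$, both increase weakly with $\sigma$, and they are not
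both equal to $e$. Moreover $\max\sigma$ is $a_\sigma$ if $b_\sigma=e$, and $xb_\sigma$
otherwise. By Lemma \ref{lem:product}(i),
\begin{equation}\label{eq:zigzag}
\max\sigma\ \geq\ a_\sigma b_\sigma\ \leq\ a_\sigma y\ \geq\ y,
\end{equation}
and each of the four terms is a poset map $\mathcal F(\Lambda)\to[e,w]$. The first takes
its values in $\Lambda$. The other three have the form $ab$ with $a<x$, $b\leq y$ and
$(a,b)\neq(e,e)$. So they avoid $e$ and $w$ by Lemma \ref{lem:product}(i), and they avoid
$x$ by Lemma \ref{lem:product}(ii). By (T1), the map
$\max:\mathcal F(\Lambda)\to(e,w)-\{x\}$ is homotopic to the constant map at $y$. By (T2),
the inclusion of $\Lambda$ is null-homotopic as well. (For $\Lambda=\emptyset$, this just
says that $y\in(e,w)-\{x\}$.)
\end{proof}

For example, take $w=(1234)$ and $x=(13)$ in $S_4$. Then $y=(12)(34)$, and
\eqref{eq:zigzag} connects the two elements of $\Lambda$ by the path
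$(123)>(12)<(12)(34)>(34)<(134)$.

\begin{proof}[Proof of Theorem \ref{th:abs}]
Let $x\in(e,w)$, and let $u<v$ in $[e,w]-\{x\}$. Put $m=\ell(v)-\ell(u)-3$. By Lemma
\ref{lem:intervals}, the interval $(u,v)$ is $m$-connected, and it suffices to show that
$(u,v)-\{x\}$ is $m$-connected too. We may assume that $u<x<v$ and, after multiplying by
$u^{-1}$ on the left, that $u=e$. The claim now follows from Proposition
\ref{prop:contract}, applied to $e<x<v$, and Lemma \ref{lem:retract}.
\end{proof}

This also completes the proof of Corollary \ref{cor:NC}.

\begin{remark}\label{rem:BW}
Bj\"orner and Walker \cite{BjWk} showed that the proper part of a finite lattice becomes
contractible when all complements of a given element $y$ are removed. In $\NC(W)$, the
element $x$ is a complement of its Kreweras complement $y$, whereas no element of $\Lambda$
is. So for $\NC(W)$, Proposition \ref{prop:contract} can also be deduced from their theorem
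and the lattice property. Formula \eqref{eq:zigzag} needs neither.
\end{remark}

\begin{remark}
All closed intervals of $\Abs(B_n)$ are shellable \cite{Kal}, so Theorem \ref{th:abs}
applies to every $w\neq e$ in $B_n$. Furthermore, the only properties of reflections that we
used are that they form a generating set closed under conjugation, and that
$\ell(t^2)<2$. Both hold in finite complex reflection groups. By M\"uhle's theorem that
$\NC(W)$ is EL-shellable for well-generated complex reflection groups $W$
\cite[Theorem 1.3]{Mu}, Corollary \ref{cor:NC} holds for these groups as well.
\end{remark}

\section{Applications to injective words}\label{sec:words}

Both remaining theorems follow from one lemma. The method of removing a letter, and then
coning off by placing it in front, is known from proofs of Farmer's theorem; see
\cite[Proposition 3.2]{RW}. Over a field, Yanagawa \cite[Section 4]{Ya} proved by algebraic
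means that a Cohen-Macaulay simplicial poset $S$ has a doubly Cohen-Macaulay barycentric
subdivision if all $S\setminus v$ are Cohen-Macaulay of the same rank as $S$. The lemma
contains a homotopy version of that result.

\begin{lemma}\label{lem:simplicial}
Let $S$ be a simplicial poset such that $S-\{\emptyset\}$ is homotopy Cohen-Macaulay of
rank $r-1$, and let $x\in S-\{\emptyset\}$. Suppose that for each $a<x$ there is a vertex
$v\leq x$ with $v\not\leq a$ such that the inclusion
\[ (S\setminus v)_{>a}\longrightarrow S_{>a}-\{x\} \]
factors, up to homotopy, through an $(r-|a|-2)$-connected space. Then $S-\{\emptyset,x\}$
is homotopy Cohen-Macaulay of rank $r-1$.
\end{lemma}

\begin{proof}
Adjoin a maximum $\hat1$ to $S-\{x\}$ and use Lemma \ref{lem:intervals} with $\rho(z)=|z|$
and $\rho(\hat1)=r+1$. An interval $(a,b)$ with $b\in S$ is the proper part of a Boolean
algebra with at most one element deleted. It has the required connectivity by the Boolean
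case of Corollary \ref{cor:NC}. It remains to show that $Y_a=S_{>a}-\{x\}$ is $m$-connected,
where $m=r-|a|-2$. We use descending induction on $|a|$.

If $a\not<x$, then $Y_a=S_{>a}$ is $m$-connected by Lemma \ref{lem:intervals}. So let $a<x$,
choose $v$ as in the hypothesis, and put
\[ Z=(S\setminus v)_{>a},\qquad A=\{z\in Y_a: z\setminus v=a\}. \]
Since $v\leq x$, we have $Z\subseteq Y_a-A$. The poset map $z\mapsto z\setminus v$ sends
$Y_a-A$ to $Z$, fixes $Z$ and lies below the identity. By (T1), the inclusion $Z\to Y_a-A$
is a homotopy equivalence.

The elements of $A$ cover $a$. Hence $\Delta(Y_a)$ arises from $\Delta(Y_a-A)$ by attaching,
for each $z\in A$, a cone over $\Delta(Y_z)$. By induction $Y_z$ is $(m-1)$-connected, so
up to homotopy only cells of dimension greater than $m$ are attached. Consequently every
map from an $i$-sphere to $\Delta(Y_a)$, with $0\leq i\leq m$, can be deformed into
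$\Delta(Z)$. By hypothesis it is then null-homotopic in $\Delta(Y_a)$. As $m\geq-1$, the
hypothesis also shows that $Y_a$ is non-empty. Thus $Y_a$ is $m$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:words}]
Suppose first that $|x|\geq2$. We apply Lemma \ref{lem:simplicial} to $S=\I_n$. Given $a<x$,
let $v$ be a letter of $x$ that does not occur in $a$. It is not both the first and the
last letter of $x$. Reversing all words if necessary, we may assume that it is not the
first. For $z\in(S\setminus v)_{>a}$ we have
\[ z\ \leq\ vz\ \geq\ va. \]
The words $vz$ and $va$ begin with $v$, so they lie in $S_{>a}-\{x\}$. By (T1), the
inclusion in Lemma \ref{lem:simplicial} factors through a point up to homotopy, as required.

Now let $x$ be a single letter. For $n=2$, the poset $\I_2-\{\emptyset,x\}$ is a path of
rank $1$. Let $n\geq3$. The poset $\I_n-\{\emptyset,x\}$ has rank $n-1$. By (T1), the map
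$z\mapsto z\setminus x$ is a homotopy equivalence from it to a copy of
$\I_{n-1}-\{\emptyset\}$. The latter is the poset of non-empty cells of a regular cell
complex of dimension $n-2$, whose reduced Euler characteristic is
\[ -1+(n-1)-(n-1)(n-2)+\dots\pm(n-1)!\ \equiv\ -1\pmod{n-1}. \]
This number is non-zero, since $n-1\geq2$. So, over every field, $\I_n-\{\emptyset,x\}$ has
non-zero reduced homology in a degree smaller than its rank, and it is not Cohen-Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complexes}]
Let $S$ be the face poset of $\Gamma(\Delta,P)$ or of $\Gamma/G(\Delta)$, including the
empty cell, and let $r=\dim\Delta+1$. For a vertex $v$, the ideal $S\setminus v$ is the
result of the same construction applied to $\Delta-\{v\}$ and to the restriction of $P$ or
$G$. By Theorem \ref{th:JW}, both $S-\{\emptyset\}$ and $(S\setminus v)-\{\emptyset\}$ are
homotopy Cohen-Macaulay of rank $r-1$. Hence $(S\setminus v)_{>a}$ is itself
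$(r-|a|-2)$-connected for all $a\in S\setminus v$, by Lemma \ref{lem:intervals}. So Lemma
\ref{lem:simplicial} applies to every $x\neq\emptyset$, with any choice of the vertices $v$.
\end{proof}

The proof also shows that $S\setminus v$ is homotopy Cohen-Macaulay of the same rank as $S$.
So the conclusion holds equally if deleting a vertex of a Boolean cell complex is taken to
mean deleting all cells that contain it.

\end{document}
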